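\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\II{{\mathcal I}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}
\def\XX{{\mathcal X}}
\def\HH{{\mathcal H}}
\def\hh{{\mathfrak h}}
\def\var{{\rm var}}
\def\prim{{\rm prim}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}
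\DeclareMathOperator{\DR}{DR}

\begin{document}
\title[Smooth complete intersections of quadrics]{Motives and integral cohomology of smooth complete intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the variable Chow motive of every smooth complete intersection of quadrics, with coefficients in $\Z[1/2]$, into intersection motives attached to double coverings of corank loci, and we show that each summand has nonzero cohomology. This gives a necessary and sufficient condition for the isomorphism that Nagel proved for regular linear systems. We also find the integral form of that isomorphism, for any number of quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$
X=V(Q_0,\ldots,Q_r)\subset\P^{n+1},\qquad 1\le r\le n,
$$
be a smooth complex complete intersection of quadrics, of dimension $d=n-r$. Let $S=\P^r$ be the linear system spanned by its equations, and let $\Delta_k\subset S$ be the locus of quadrics of corank at least $k$. A quadric of even rank has two families of maximal linear subspaces, which we call its rulings. For even $n$ the rulings define a double covering $Z_0$ of $S$. For odd $n$ they define a double covering $Z_1$ of the discriminant $\Delta=\Delta_1$. Fix $i\in\{0,1\}$ with $i\equiv n\ (2)$. It is a classical problem to describe $H^d(X)$ in terms of $Z_i$.

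For pencils and nets there are answers with integer coefficients. Pencils were treated by Reid \cite{Reid}. For nets with $n$ odd, Beauville \cite{Beauville} identified the intermediate Jacobian of $X$ with a Prym variety. For general nets with $n$ even, O'Grady \cite{OGrady} embedded the primitive lattice of $X$ with index two in that of $Z_0$.

When $r\ge3$ the covering $Z_i$ is singular. Terasoma \cite{Terasoma} showed that its rational cohomology surjects onto the variable cohomology of a general $X$, and Addington \cite{Addington} studied four quadrics by means of derived categories. Nagel \cite{Nagel} constructed a map
$$
\Gamma_{i,\#}:IH^{r-i}_\var(Z_i,\Q)\to H^{d}_\var(X,\Q).
$$
He proved that it is an isomorphism if the linear system is \emph{regular}, which means that every nonempty stratum $\Delta_k\setminus\Delta_{k+1}$ is smooth of codimension $\binom{k+1}{2}$. He also deduced from Terasoma's examples that surjectivity can fail for diagonal quadrics. On the motivic side, Cavicchi, D\'eglise and Nagel \cite{CDN} lifted the decomposition theorem to rational Chow motives for quadric bundles that are regular or have a normal crossing discriminant. Earlier results over surfaces are in \cite{NS,Bouali}.

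In this paper we drop the regularity hypothesis, and we treat integer coefficients. Call an irreducible closed subvariety $W\subseteq S$ of codimension $k=k_W$ \emph{relevant} if $k\equiv n\ (2)$ and $W\subseteq\Delta_k$. Such subvarieties form a finite set $\RR$. Over a general point of $W\in\RR$ the quadric has two rulings by planes of dimension $l_W=(n+k_W)/2$. They define a double covering $Z_W\to W$, of which we choose a projective resolution $\tilde Z_W$. Up to normalisation, $Z_i$ is the union of the $Z_W$ with $k_W=i$. A superscript $-$ denotes the anti-invariant part for the covering involution.

\begin{mainthm}
Let $X$ be any smooth complete intersection of quadrics as above.
\begin{enumerate}
\item[a)] There are projectors $\rho_W$ and an isomorphism of Chow motives with coefficients in $\Z[1/2]$
$$
\hh_\var(X)\cong\bigoplus_{W\in\RR}(\tilde Z_W,\rho_W)(r-l_W),
$$
whose realisation is an isomorphism of Hodge structures
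$$
H^d_\var(X,\Q)\cong\bigoplus_{W\in\RR}IH^{r-k_W}(Z_W,\Q)^-(r-l_W).
$$
\item[b)] None of the summands in cohomology is zero. The map $\Gamma_{i,\#}$ is injective, and its cokernel is the sum of the terms with $k_W\ge2$. It is an isomorphism if and only if
$$
\codim\Delta_k>k\quad\text{for all }k\ge2\text{ with }k\equiv n\ (2).
$$
\item[c)] Suppose that $\codim\Delta_k>k$ for all $k\ge2$. For even $n$ put $I=IH^r(Z_0,\Z)$. For odd $n$ put $I=I^-=IH^{r-1}(\Delta,L_\Z)$, where $L_\Z$ is the integral sign local system of $Z_1\to\Delta$. There are exact sequences
\begin{align*}
&0\to\Z/2^{\lfloor r/2\rfloor}\to I\to H^d(X,\Z)\to0 &&(d\text{ odd}),\\
&0\to H^d_\prim(X,\Z)\to I^-\to\Z/2^{\lceil r/2\rceil}\to0 &&(d\text{ even}),
\end{align*}
compatible with the Hodge structures up to a twist and with the intersection forms up to sign. They hold without any hypothesis on the $\Delta_k$ if the intersection complex defining $I$ is formed on the space of all quadrics and then restricted to $S$.
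\end{enumerate}
\end{mainthm}

Regular systems satisfy the conditions in b) and c). Thus part b) replaces the quadratic codimension condition of \cite{Nagel} by a linear one, which is optimal. We prove more precisely which Hodge numbers of each summand are nonzero (Theorem \ref{thm:nonzero}). Part c) extends the isomorphisms and the index two embeddings known for $r\le2$ to every $r$. Part a) is false with integer coefficients (Remark \ref{rmk:diagonal}).

Part a) comes from a relative statement, Theorem \ref{thm:relative}. It establishes the motivic decomposition conjectured by Corti and Hanamura \cite{CH} for every quadric bundle with smooth base and smooth total space. Smoothness forces $\codim\Delta_k\ge k$. So once the Tate part is split off, as in \cite{Vial}, a quadric bundle behaves like a semismall map, and we can adapt the method of de Cataldo and Migliorini \cite{dCM}, from whom we borrow the word ``relevant''. The local intersection numbers turn out to be powers of two, up to sign. For b) we combine Saito's Hodge modules with Bott's vanishing theorem. For c) we exhibit the integral intersection complex as a subquotient of the direct image of $\Z$.

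\medskip
{\bf Notation and conventions.} Varieties are defined over $\C$, and the empty set has infinite codimension. We put $\Lambda=\Z[1/2]$ and $D=n+r$. Chow groups and motives have coefficients in $\Lambda$ unless stated otherwise. Motives are contravariant, so $\hh(\P^1)=\Lambda\oplus\Lambda(-1)$. Intersection complexes are normalised to be perverse.

\section{The correspondences attached to the corank loci}

In Sections 2 and 3, $S$ is any smooth connected quasi-projective variety of dimension $r$. Let $E$ be a vector bundle of rank $n+2\ge3$ on $S$, let $\LL$ be a line bundle, and let $q$ be a nowhere vanishing section of ${\rm Sym}^2E^\vee\otimes\LL$. We write $f:\XX\to S$ for the quadric bundle $\{q=0\}\subset\P(E)$, $Q_s$ for its fibres and $h$ for the relative hyperplane class. \emph{We assume only that the scheme $\XX$ is smooth.} The loci $\Delta_k$ and the set $\RR$ are defined as in the introduction.

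\subsection{Relevant subvarieties}

\begin{lem}\label{lem:codim}
We have $\codim\Delta_k\ge k$ for all $k$. If $U\subset S$ is a smooth locally closed subvariety on which the corank is constant, and $T$ is a transversal slice to $U$ at $s$, then $\XX_T=f^{-1}(T)$ is smooth along $Q_s$.
\end{lem}

\begin{proof}
Let $k$ be the corank on $U$, and trivialise $E$ and $\LL$ near $s$. For $\xi\in T_sS$ let $\dot q_\xi$ be the restriction to $\ker q_s$ of the derivative of $q$ along $\xi$. Differentiating $q(v)=0$ for local sections $v$ of the kernel bundle on $U$ shows that $\dot q_\xi=0$ for $\xi\in T_sU$. At a point $[v]$ with $v\in\ker q_s$, the equation of $\XX$ has zero derivative along the fibre. As $\XX$ is smooth, $\dot q_\xi(v)\ne0$ for some $\xi$, which we may take in $T_sT$. This proves that $\XX_T$ is smooth along $Q_s$. It also shows that the quadrics $\dot q_\xi$, $\xi\in T_sT$, have no common zero in $\P^{k-1}$. Hence $\dim T\ge k$.
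\end{proof}

A relevant subvariety $W$ of codimension $k$ is therefore an irreducible component of $\Delta_k$ and is not contained in $\Delta_{k+1}$. In particular $\RR$ is finite.

\subsection{The rulings}

Let $Q\subset\P^{n+1}$ be a quadric of corank $k\le n+1$, and put $l=(n+k)/2\in\frac12\Z$. It is a cone over a smooth quadric, or a double hyperplane, and so it is paved by affine spaces. Its homology is free, lies in even degrees and equals its integral Chow group. For $0\le j\le n$ the paving gives the following description, in which $\lambda_j$ is the class of a $j$-plane and $\lambda',\lambda''$ are the classes of the two rulings:
\begin{equation}\label{eq:homology}
\begin{array}{c|c|c}
 & H_{2j}(Q,\Z) & h^{n-j}\cap[Q]\\ \hline
j<l & \Z\lambda_j & 2\lambda_j\\
j=l & \Z\lambda'\oplus\Z\lambda'' & \lambda'+\lambda''\\
j>l & \Z & \text{a generator.}
\end{array}
\end{equation}
The middle row occurs exactly when $k\equiv n\ (2)$. In that case we put $\delta=\lambda'-\lambda''$.

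A quadric over a field $F\supset\C$ becomes isomorphic to the base change of a complex quadric over a Galois extension $F'$ whose degree is a power of two: diagonalise, and adjoin square roots of the coefficients. Its Chow groups over $F'$ are given by \eqref{eq:homology}. Restriction from $F$ to $F'$ is injective on Chow groups with coefficients in $\Lambda$.

\begin{prop}\label{prop:local}
Let $W\in\RR$, $k=k_W$ and $l=l_W$. Let $T$ be a small transversal slice to $W$ at a general point $s$. In the manifold $\XX_T$, of complex dimension $2l$, we have
$$
\delta\cdot\delta=(-1)^l\,2^{k+1}.
$$
\end{prop}

\begin{proof}
For $k=0$ this is the usual formula on a smooth quadric. Let $k\ge1$. An $l$-plane in $Q_s$ has normal bundle $\OO(1)^{n+1-l}\oplus\OO^k$ in $\P^{n+1}\times T$, and $n+1-l=l+1-k$. Its normal bundle in $\XX_T$ therefore has total Chern class $(1+h)^{l+1-k}/(1+2h)$. The numerator has degree at most $l$, so the coefficient of $h^l$ is
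$$
\lambda'\cdot\lambda'=\lambda''\cdot\lambda''=(-2)^l\bigl(1-\tfrac12\bigr)^{l+1-k}=(-1)^l2^{k-1}.
$$
The cohomology class of $Q_s$ in $\XX_T$ is pulled back from the ball $T$, so it vanishes. By \eqref{eq:homology} we get $\lambda'\cdot(\lambda'+\lambda'')=0$. Hence $\delta\cdot\delta=4\,\lambda'\cdot\lambda'$.
\end{proof}

The rulings define an \'etale double covering of a dense open subset of $W\in\RR$. Let $L_W$ be its rational sign local system, and let $\pi:Z_W\to W$ be the normalisation of $W$ in this possibly disconnected covering. Then $\pi_*\IC_{Z_W}=\IC_W\oplus\IC_W(L_W)$, and the second term is the anti-invariant part.

Over the function field $F$ of a component of $\tilde Z_W$ the quadric has a distinguished ruling. Choose a plane of this ruling defined over $F'$, push it down to $F$, divide by $[F':F]$ and take the closure. Summing over the components gives a class
$$
\Gamma_W\in\CH_{D-l_W}(\tilde Z_W\times_S\XX)
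$$
whose geometric generic fibres are the classes of the distinguished rulings.

\section{The decomposition of a quadric bundle}

\subsection{Perverse sheaves}

We use the relative Chow motives of \cite[\S2]{CH}. For smooth equidimensional varieties $Y,Y'$ that are projective over $S$ one has
$$
\Hom(\hh_S(Y)(-a),\hh_S(Y'))=\CH_{\dim Y'-a}(Y\times_SY').
$$
There is a realisation functor to $D^b_c(S,\Q)$ that sends $\hh_S(\XX)$ to $Rf_*\Q$.

For $0\le a\le n$ let $u_a:\Lambda_S(-a)\to\hh_S(\XX)$ be given by $h^a$, and let $v_a={}^tu_{n-a}:\hh_S(\XX)\to\Lambda_S(-a)$. Then $v_bu_a=f_*(h^{n-b+a})$ is zero for $a<b$ and equals $2$ for $a=b$. So the matrix $vu$ is invertible, and $e=1-u(vu)^{-1}v$ is a projector with ${}^te=e$. If $M$ is its image, then
\begin{equation}\label{eq:split}
\hh_S(\XX)=\bigoplus_{a=0}^n\Lambda_S(-a)\oplus M.
\end{equation}
We write $P[-D]$ for the realisation of $M$. The complex $P$ is Verdier self-dual.

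\begin{prop}\label{prop:perverse}
We have $P=\bigoplus_{W\in\RR}P_W$ with $P_W\cong\IC_W(L_W)$.
\end{prop}

\begin{proof}
The stalk of $P[-D]$ at a point $s$ of corank $k$ is the quotient of $H^*(Q_s,\Q)$ by the span of the powers of $h$. By \eqref{eq:homology}, $P_s$ vanishes if $k\not\equiv n\ (2)$. Otherwise it is the dual of $\Q\delta$, placed in degree $k-r$. By Lemma \ref{lem:codim}, $P$ satisfies the support condition. Being self-dual it is perverse, and by the decomposition theorem \cite{BBD} it is semisimple. Its part with strict support a given irreducible subvariety $W$ is thus the intersection complex of the local system $\HH^{-\dim W}(P)$ on a small open subset of $W$. This local system is $L_W$ if $W$ is relevant, and zero otherwise.
\end{proof}

The maps $u$ and $v$ also exist in the derived category of mixed Hodge modules \cite{Saito90}. So $P$ underlies a polarisable Hodge module of weight $D$, and $P_W\cong\IC_W(L_W)(-l_W)$ as a Hodge module.

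\subsection{Chow motives}

\begin{thm}\label{thm:relative}
Realisation induces a ring isomorphism $\End(M)\cong\prod_{W\in\RR}\Lambda$. There are projectors $\rho_W$ on $\hh_S(\tilde Z_W)$ such that
$$
\hh_S(\XX)\cong\bigoplus_{a=0}^n\Lambda_S(-a)\oplus\bigoplus_{W\in\RR}(\tilde Z_W,\rho_W)(-l_W),
$$
and the term indexed by $W$ realises to $P_W[-D]$.
\end{thm}

\begin{proof}
Put
$$
\gamma_W=e\circ\Gamma_W:\hh_S(\tilde Z_W)(-l_W)\to M,\qquad
\theta_W=\gamma_W\circ{}^t\gamma_W\in\End(M).
$$
We first show that the $\theta_W$ generate the $\Lambda$-module $\End(M)$.

Composition with $e$ is expressed by flat pullback and proper pushforward along $f$, multiplication by $h$, and multiplication by Chern classes of $E$ and $\LL$. Hence $\varepsilon(x)=e\circ x\circ e$ defines a projector on $\CH_*(\XX_U\times_U\XX_U)$ for every locally closed $U\subset S$. It commutes with the maps of the localisation sequences. On the fibre $Q$ over a scheme-theoretic point $w$ of $S$, the operator $e$ sends $x\in\CH_j(Q)$ to
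$$
x-\tfrac12\deg(h^j\cap x)\,h^{n-j}\cap[Q].
$$
Let $k$ be the corank at $w$, and pass to a splitting field $F'$ as in Section 2. By \eqref{eq:homology} the image of $e$ is $\Lambda\delta$ if $k\equiv n\ (2)$, and zero otherwise. Since $Q_{F'}$ is paved by affine spaces, its Chow groups satisfy the K\"unneth formula. So $\varepsilon\CH_*(Q\times Q)$ vanishes if $k\not\equiv n\ (2)$. Otherwise it injects into $\Lambda\cdot(\delta\times\delta)$, which lies in dimension $n+k$.

The class $\theta_W$ is supported over $W$. Since $e\lambda'=\delta/2$ and $e\lambda''=-\delta/2$, its fibre at the generic point of $W$ is $\frac12\,\delta\times\delta$, which generates $\Lambda\cdot(\delta\times\delta)$.

Now let $U\subseteq S$ be closed and let $x\in\varepsilon\CH_D(\XX_U\times_U\XX_U)$. Let $w$ be a generic point of $U$, of codimension $c$ in $S$. The fibre of $x$ at $w$ has dimension $n+c$. It is therefore zero unless the closure $W$ of $w$ is relevant, and in that case it is a $\Lambda$-multiple of the fibre of $\theta_W$. After subtracting this multiple of $\theta_W$, the class $x$ comes from a class over a smaller closed subset, which we may replace by its image under $\varepsilon$. Noetherian induction shows that the $\theta_W$ generate $\End(M)$.

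By Proposition \ref{prop:perverse}, realisation is a ring homomorphism
$$
\chi=(\chi_W):\End(M)\to\End(P)=\prod_{W\in\RR}\Q.
$$
We have $\chi_{W'}(\theta_W)=0$ unless $W'\subseteq W$. To compute $c_W=\chi_W(\theta_W)$, restrict to a transversal slice $T$ at a general point $s\in W$. There $\theta_W$ is the cycle $\frac12\,\delta\times\delta$. It acts on $H^{2l_W}(Q_s)$ by $x\mapsto\frac12x(\delta)\delta^\sharp$, where $\delta^\sharp$ is the linear form given by intersection with $\delta$ in $\XX_T$. Proposition \ref{prop:local} gives
$$
c_W=(-1)^{l_W}2^{k_W}\in\Lambda^\times .
$$
The matrix $(\chi_{W'}(\theta_W))$ is thus triangular with diagonal entries in $\Lambda^\times$, and $\chi$ is injective. The ring $\End(M)$ is finite over $\Lambda$, and $\Lambda$ is integrally closed, so $\chi$ takes values in $\prod_W\Lambda$. By triangularity its image is all of $\prod_W\Lambda$.

Let $e_W\in\End(M)$ be the resulting orthogonal idempotents, whose sum is the identity. From $e_W\gamma_W\,{}^t\gamma_We_W=c_We_W$ we see that
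$$
\rho_W=c_W^{-1}\,{}^t\gamma_W\circ e_W\circ\gamma_W
$$
is a projector, and that $e_W\gamma_W$ is an isomorphism from $(\tilde Z_W,\rho_W)(-l_W)$ to the image of $e_W$. The latter realises to $P_W[-D]$.
\end{proof}

Transposition fixes the generators $\theta_W$. Hence ${}^te_W=e_W$, and the decomposition of $M$ is orthogonal.

\subsection{Integer coefficients}

We no longer have the splitting \eqref{eq:split} over $\Z$, and we use a subquotient in place of $P$. Put
$$
K=Rf_*\Z,\qquad\cA=\bigoplus_{0\le a<n/2}\Z_S[-2a],\qquad\cB=\bigoplus_{n/2<a\le n}\Z_S[-2a].
$$
Let $\alpha:\cA\to K$ be given by the powers of $h$. The duality $R\HH om(-,\Z_S)[-2n]$ preserves $K$ and exchanges $\cA$ and $\cB$. Let $\beta:K\to\cB$ be the dual of $\alpha$. Its component of index $a$ is multiplication by $h^{n-a}$ followed by the trace of the flat map $f$. On the stalk $H^{2a}(Q_s,\Z)$ it is evaluation on $h^{n-a}\cap[Q_s]$.

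For degree reasons $\Hom(\cA,\cB)=\Hom(\cA[1],\cB)=0$. So $\beta$ factors uniquely through $\Cone(\alpha)$, and we define $\II$ by the distinguished triangle
\begin{equation}\label{eq:triangle}
\II[-D]\to\Cone(\alpha)\to\cB\xrightarrow{+1}.
\end{equation}
By the octahedral axiom, $\II[-D]$ is also the cone of the unique lift $\cA\to\Cone(\beta)[-1]$ of $\alpha$. Duality exchanges the two descriptions, so $\II$ is Verdier self-dual. The construction commutes with base change between quadric bundles with smooth total spaces. Over $\Q$, the splitting \eqref{eq:split} gives
\begin{equation}\label{eq:rational}
\II\otimes\Q=P\oplus\Q_S[r]\quad(n\text{ even}),\qquad\II\otimes\Q=P\quad(n\text{ odd}),
\end{equation}
where the constant summand is generated by $h^{n/2}$.

\begin{prop}\label{prop:IC}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\codim\Delta_k>k$ for all $k\ge2$;
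\item[(ii)] $\II\cong\pi_*\IC_{Z_0}(\Z)$ if $n$ is even, and $\II\cong\IC_\Delta(L_\Z)$ if $n$ is odd.
\end{enumerate}
If they hold, the pairing on $P$ given by the cup product of $\XX$ agrees up to sign with the intersection pairing of the complex in {\rm(ii)}.
\end{prop}

\begin{proof}
Let $s$ have corank $k$. By \eqref{eq:homology}, $\alpha_s$ is an isomorphism onto the cohomology of degree less than $n$. In degree $2a>n$ the map $\beta_s$ is injective with cokernel $\Z/2$ if $2a<n+k$, surjective with kernel $\Z$ if $2a=n+k$, and bijective if $2a>n+k$. Therefore
$$
\HH^{j-r}(\II)_s=\begin{cases}
H^n(Q_s,\Z)&\text{if }j=0,\\
\Z/2&\text{if }2\le j\le k\text{ and }j\not\equiv n\ (2),\\
\Z&\text{if }j=k>0\text{ and }k\equiv n\ (2),\\
0&\text{otherwise.}
\end{cases}
$$
In particular $\HH^{k-r}(\II)_s\ne0$ for $k\ge2$. So (ii) implies (i), by Lemma \ref{lem:codim} and the strict support condition for intersection complexes.

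Assume (i), and let $U$ be the locus of corank exactly $i$, where $i\in\{0,1\}$ is the parity of $n$. It is smooth: for $i=1$ the differential of $\det q$ is proportional to the nonzero form $\xi\mapsto\dot q_\xi$ of Lemma \ref{lem:codim}. If $n$ is even, the classes of the rulings identify $\II|_U$ with $\pi_*\Z[r]|_U$. If $n$ is odd, $\II$ is supported on $\Delta$ and $\II|_U=L_\Z[r-1]$. A local generator is the linear form with values $1$ and $-1$ on $\lambda'$ and $\lambda''$.

Refine the corank stratification to one adapted to $\II$, and let $\iota:\Sigma\to S$ be a stratum of corank greater than $i$. By (i) and the stalk formula, $\iota^*\II$ lies in degrees less than $-\dim\Sigma$. By self-duality,
$$
\iota^!\II\cong R\HH om(\iota^*\II,\Z_\Sigma)[2\dim\Sigma]
$$
lies in degrees greater than $-\dim\Sigma$. These two properties characterise the intermediate extension of $\II|_U$, also over $\Z$ \cite[\S3]{GM}. Finite direct image commutes with intermediate extension, so (ii) follows.

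It suffices to compare the pairings near general points of $U$. If $n$ is even, $P$ is the anti-invariant part of $\II\otimes\Q$. The difference of the two points of a fibre of $\pi$ has square $2$ and corresponds to $\delta$, which has square $(-1)^{n/2}2$. If $n$ is odd, Proposition \ref{prop:local} gives $\delta\cdot\lambda'=-\delta\cdot\lambda''=\pm2$. So the generator of $L_\Z$ is $\pm\delta^\sharp/2$, and its square is $\delta\cdot\delta/4=(-1)^{(n+1)/2}$.
\end{proof}

\section{Two lemmas on coherent cohomology}

The first lemma is a variant of Mumford's argument on regularity. It also reflects the exactness of the Tate resolution \cite{EFS}.

\begin{lem}\label{lem:diagonal}
Let $G$ be a bounded complex of coherent sheaves on $\P^r$ and let $c\in\Z$. If $H^{c-j}(\P^r,G(j))=0$ for all $j\in\Z$, then $G$ is acyclic.
\end{lem}

\begin{proof}
This is clear for $r=0$. If $G'$ is the derived restriction of $G$ to a hyperplane, the exact sequence
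$$
H^{c-j}(G(j))\to H^{c-j}(G'(j))\to H^{c-j+1}(G(j-1))
$$
shows that $G'$ satisfies the same hypothesis. By induction every derived fibre of $G$ is acyclic, and hence so is $G$.
\end{proof}

\begin{lem}\label{lem:Bott}
Let $\XX$ be a smooth divisor of bidegree $(2,1)$ in $Y=\P^{n+1}\times\P^r$, with $r\ge1$. Let $p\ge r$, $j>0$ and $c=D-p-j$. Then the restriction map
$$
H^c(Y,\Omega^p_Y(0,j))\to H^c(\XX,\Omega^p_\XX(0,j))
$$
is surjective.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq:Bott}
H^{c+m}(Y,\Omega_Y^a(-2m,j-m))=0\quad\text{for all }a\text{ and }1\le m\le p+1.
\end{equation}
By Bott's formula, a negative twist of a sheaf of differential forms on a projective space has cohomology only in the top degree. So in a nonzero K\"unneth component the factor $\P^{n+1}$ contributes in degree $n+1$, and the factor $\P^r$ in degree $(r-1-p)+(m-j)$. If $m\le j$ this number is negative. If $m>j$ it has to equal $r$, whereas it is at most $r-j$. This proves \eqref{eq:Bott}.

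Now use the exact sequences
\begin{gather*}
0\to\Omega_Y^a(-2,-1)\to\Omega^a_Y\to\Omega^a_Y|_\XX\to0,\\
0\to\Omega_\XX^{a-1}(-2,-1)\to\Omega^a_Y|_\XX\to\Omega_\XX^a\to0.
\end{gather*}
By \eqref{eq:Bott} and descending induction from $m=p+1$, they give
$$
H^{c+m}(\XX,\Omega_\XX^{p-m}(-2m,j-m))=0\quad\text{for }m\ge1.
$$
For $m=1$, this vanishing and \eqref{eq:Bott} show that both maps $\Omega_Y^p(0,j)\to\Omega^p_Y|_\XX(0,j)\to\Omega_\XX^p(0,j)$ are surjective on $H^c$.
\end{proof}

\section{Main result}

We return to the complete intersection $X$ and to $S=\P^r$, with hyperplane class $t$. The divisor
$$
\XX=\Bigl\{(x,s):\sum_as_aQ_a(x)=0\Bigr\}\subset Y=\P^{n+1}\times S
$$
is smooth, because at a singular point we would have $x\in X$ and $\sum s_a\,dQ_a(x)=0$. So the preceding sections apply.

Let $\Psi:\hh(X)(-r)\to\hh(\XX)$ be pullback to $X\times S$ followed by pushforward to $\XX$. We use the Cayley trick in the form of \cite[\S3.1]{Jiang}: the map $\Psi$ and the classes $h^at^b$ with $0\le a\le n+1$, $0\le b<r$ give an isomorphism of \emph{integral} Chow motives
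\begin{equation}\label{eq:Cayley}
\hh(X)(-r)\oplus\bigoplus_{a,b}\Z(-a-b)\xrightarrow{\ \sim\ }\hh(\XX),
\end{equation}
and ${}^t\Psi\circ\Psi=(-1)^r$.

\subsection{The decomposition}

Since $X$ has degree $2^{r+1}$, the powers of $h$ define a split injection $\bigoplus_{a=0}^d\Lambda(-a)\to\hh(X)$. We denote its cokernel by $\hh_\var(X)$. Its rational cohomology is $H^d_\var(X,\Q)\cong H^d_\prim(X,\Q)$.

\begin{proof}[Proof of part a)]
Regard \eqref{eq:split} as a decomposition of absolute motives. Then $M=\hh(\XX)/\TT$, where $\TT$ is the direct summand with basis $h^at^b$, $a\le n$, $b\le r$. By \eqref{eq:Cayley} we have $\hh_\var(X)(-r)=\hh(\XX)/\TT'$, where the direct summand $\TT'$ has as a basis the $\Psi(h^a)$ with $a\le d$ and the $h^at^b$ with $a\le n+1$, $b<r$.

The subvariety $X\times S\subset\XX$ has codimension $r$. It is the zero scheme of the section $(Q_0,\ldots,Q_r)$ of the rank $r$ bundle $\ker(\OO(2,0)^{r+1}\to\OO(2,1))$. Hence
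$$
\Psi(h^a)=h^a\sum_{b=0}^r(-t)^b(2h)^{r-b}\qquad\text{for all }a\ge0.
$$
It follows that every monomial in $h$ and $t$ factors through $\TT'$. We obtain a split injection $\TT\to\TT'$. Both are sums of $(n+1)(r+1)$ Tate motives, so $\TT=\TT'$. Thus $\hh_\var(X)(-r)\cong M$, and Theorem \ref{thm:relative} gives the decomposition of motives. On realisations,
$$
H^d_\var(X,\Q)(-r)=H^0(S,P)=\bigoplus_{W\in\RR}IH^{r-k_W}(Z_W,\Q)^-(-l_W).\qedhere
$$
\end{proof}

\subsection{The Hodge numbers of the summands}

Let $H_W=H^0(S,P_W)(r)$ be the summand of $H^d_\var(X,\Q)$ attached to $W\in\RR$.

\begin{thm}\label{thm:nonzero}
Let $a+b=d$. Then $H_W^{a,b}\ne0$ if and only if $a,b\ge0$ and $|a-b|\le\dim W$. In particular $H_W$ is nonzero, of level exactly $\min(d,\dim W)$.
\end{thm}

\begin{proof}
The conditions are necessary, since $H_W$ is a summand of $H^d(X)$ and of a twist of $H^{\dim W}(\tilde Z_W)$. With $p=a+r$ and $l=l_W$ they read
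$$
r\le p\le n,\qquad l\le p\le D-l.
$$
Assume that they hold.

For a complex $N$ of mixed Hodge modules on a smooth variety put $\underline\Omega^p(N)=\Gr^F_{-p}\DR(N)[p]$. We use the following properties \cite[\S\S2.3--2.4]{Saito88}, \cite{Saito90,Saito00}. The graded de Rham functor takes values in the bounded coherent derived category. It commutes with projective direct images, and turns Verdier duality into Grothendieck duality. On the constant Hodge modules, $\underline\Omega^p$ gives the sheaves of $p$-forms with their usual restriction maps.

Put $G^p=\underline\Omega^p(P_W[-D])$. This is a direct summand of $Rf_*\Omega^p_\XX$, and
$$
H^{D-p}(S,G^p)=H_W^{a,b}.
$$
Near a general point of $W$ the complex $G^p$ is $\Omega_W^{p-l}\otimes L_W[-l]$. As $0\le p-l\le D-2l=\dim W$, it is not acyclic. By Lemma \ref{lem:diagonal} it is enough to prove
\begin{equation}\label{eq:vanish}
H^{D-p-j}(S,G^p(j))=0\quad\text{for }j\ne0\text{ and }r\le p\le n.
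\end{equation}

Let $\varphi:Y\to S$ be the projection. The powers of $h$ give a decomposition
$$
R\varphi_*\Omega^p_Y=\bigoplus_{m=0}^{n+1}\Omega_S^{p-m}[-m],
$$
in which the term $m=n+1$ is zero because $p\le n$. The restriction map to $Rf_*\Omega^p_\XX$ is therefore induced by $u$, and its composite with the projection onto $G^p$ vanishes. So Lemma \ref{lem:Bott} gives \eqref{eq:vanish} for $j>0$.

The dual of the Hodge module $P_W$ is $P_W(D)$. Hence $H^c(S,G^p(j))$ is dual to $H^{D-c}(S,G^{D-p}(-j))$. Since $r\le D-p\le n$, the case $j<0$ of \eqref{eq:vanish} follows from the case $j>0$.

The last assertion holds because $\dim W\equiv d\ (2)$.
\end{proof}

\begin{proof}[Proof of part b)]
We need only one feature of the construction of $\Gamma_{i,\#}$ in \cite{Nagel}. Under the identification $H^D_\var(\XX)\cong H^d_\var(X)(-r)$, it is induced by a morphism $\pi_*\IC_{Z_i}\to Rf_*\Q[D]$ which, near the generic point of each $W\in\RR$ with $k_W=i$, is given by a nonzero multiple of the distinguished ruling.

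Compose this morphism with the projection onto $P$. A morphism of semisimple perverse sheaves respects strict supports and is determined at their generic points. So the composite factors through $\bigoplus_{k_W=i}P_W$. Generically on such a $W$ it is a nonzero multiple of $\gamma_W$. It therefore kills the invariant part $\IC_W$ and, since $c_W\ne0$, maps $\IC_W(L_W)$ isomorphically onto $P_W$. Thus $\Gamma_{i,\#}$ maps $IH^{r-i}_\var(Z_i)=IH^{r-i}(Z_i)^-$ isomorphically onto $\bigoplus_{k_W=i}H_W$.

By Theorem \ref{thm:nonzero} it is surjective if and only if no relevant subvariety has codimension at least two. By Lemma \ref{lem:codim} this is the stated condition.
\end{proof}

\subsection{The integral cohomology}

The universal quadric has smooth total space and satisfies condition (i) of Proposition \ref{prop:IC}. By base change, for every smooth $X$ the complex $\II$ is a shift of the restriction to $S$ of the universal complex $\pi_*\IC_{Z_0}(\Z)$, respectively $\IC_\Delta(L_\Z)$. It inherits a pairing, and for even $n$ an involution. If $\codim\Delta_k>k$ for all $k\ge2$, it is the corresponding complex formed on $S$ itself. So both versions of part c) concern the group
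$$
I=H^0(S,\II).
$$
By \eqref{eq:rational} we have $I^-\otimes\Q=H^0(S,P)$. By Proposition \ref{prop:IC} the pairing on this space is, up to sign, the cup product of $\XX$.

\begin{proof}[Proof of part c)]
Write $H^j=H^j(\XX,\Z)$, $A^j=H^j(S,\cA)$ and $B^j=H^j(S,\cB)$. These groups are free. The map $\alpha$ identifies $A^*$ with the span in $H^*$ of the monomials $h^at^b$ with $a<n/2$ and $b\le r$. The group $B^j$ is dual to $A^{2D-j}$, and $\beta$ is given by the cup product. Both $A^*$ and $B^*$ lie in even degrees. The triangle \eqref{eq:triangle} gives an exact sequence
\begin{equation}\label{eq:les}
0\to\coker(\beta:H^{D-1}\to B^{D-1})\to I\to(A^D)^\perp/A^D\to0.
\end{equation}
The only monomials of top degree that are nonzero on $\XX$ are
$$
h^nt^r=2,\qquad h^{n+1}t^{r-1}=1.
$$

\emph{Suppose that $d$ is odd.} Then $D$ is odd, so $A^D=0$, and $\Psi$ identifies $H^d(X,\Z)$ with $H^D$ by \eqref{eq:Cayley}. It remains to compute the first term of \eqref{eq:les}. Put $\nu=\lfloor r/2\rfloor$. The group $A^{D+1}$ has the basis $h^{(d+1)/2+c}\,t^{r-c}$, $0\le c<\nu$. Let $g_c$ be the dual basis of $B^{D-1}$, and put $g_c=0$ for $c\ge\nu$. By the Lefschetz hyperplane theorem $H^{D-1}$ has the basis $h^{(D-1)/2-b}\,t^b$, $0\le b\le r$, and
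$$
\beta\bigl(h^{(D-1)/2-b}\,t^b\bigr)=2g_b+g_{b+1}.
$$
The cokernel is generated by $g_0$, subject to the relation $(-2)^\nu g_0=0$. This gives the first exact sequence.

\emph{Suppose that $d$ is even.} Then $B^{D-1}=0$ and $I=(A^D)^\perp/A^D$. By the Lefschetz hyperplane theorem, $H^D(Y,\Z)\to H^D$ is injective with torsion-free cokernel. So $A^D$ is a primitive isotropic sublattice of the unimodular lattice $H^D$, and $I$ is a unimodular lattice for the cup product.

If $n$ is odd, $I^-=I$ has discriminant $\pm1$. If $n$ is even, \eqref{eq:rational} shows that $I^-$ is the orthogonal complement in $I$ of $\eta=h^{n/2}t^{r/2}$. Since $\eta^2=2$, the vector $\eta$ is indivisible and $I^-$ has discriminant $\pm2$.

The image of $H^d_\prim(X,\Z)$ under $\Psi$ is orthogonal to all monomials in $h$ and $t$. We obtain a map $H^d_\prim(X,\Z)\to I^-$ that multiplies the form by $(-1)^r$. It is an isomorphism over $\Q$ by the proof of a). The Lefschetz theorem for $X$ shows that $h^{d/2}$ is indivisible in the unimodular lattice $H^d(X,\Z)$. Its square is $2^{r+1}$, so the discriminant group of $H^d_\prim(X,\Z)$ is cyclic of order $2^{r+1}$. The quotient $I^-/H^d_\prim(X,\Z)$ is a subgroup of this group, and hence is cyclic. The square of its order is $2^{r+1}$ if $n$ and $r$ are odd, and $2^r$ if they are even. This gives the second exact sequence.

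Over $\Q$ both sequences reduce to the isomorphism of Hodge structures $\Psi:H^d_\prim(X,\Q)(-r)\to H^0(S,P)$, which respects the forms up to sign.
\end{proof}

\subsection{Applications}

Taking Chow groups in part a) gives the following.

\begin{cor}
For every smooth complete intersection of quadrics and $0\le j\le d$ we have, with coefficients in $\Z[1/2]$,
$$
\CH^j(X)\cong\Lambda h^j\oplus\bigoplus_{W\in\RR}\rho_W\CH^{j+r-l_W}(\tilde Z_W).
$$
\end{cor}

\begin{rmk}\label{rmk:diagonal}
Suppose that the $Q_a$ are diagonal. Smoothness of $X$ means that $\Delta$ consists of $n+2$ hyperplanes in general position. Every intersection $W$ of $k\le r$ of them with $k\equiv n\ (2)$ is relevant. The local system $L_W$ has monodromy $-1$ around the other $n+2-k$ hyperplanes, so $P_W$ is an extension by zero. The Euler characteristic of the complement of these hyperplanes gives $\dim H_W=\binom{n-k}{r-k}$. This recovers the cokernels in Terasoma's examples \cite{Terasoma}, as recalled in \cite{Nagel}.

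For $n=r=2$ the variety $X$ consists of eight points, and we get seven mutually orthogonal summands of rank one. The lattice $H^0_\prim(X,\Z)$ is the root lattice $A_7$, which is indecomposable. So the decomposition in part a) does not hold over $\Z$.
\end{rmk}

\subsection{Four quadrics in odd-dimensional projective space}

Let $r=3$ and $n=2m\ge4$, so that $Z_0$ is a double solid.

\begin{thm}
Let $X\subset\P^{2m+1}$ be a smooth complete intersection of four quadrics.
\begin{enumerate}
\item[a)] We have
$$
H^{2m-3}(X,\Q)\cong IH^3(Z_0,\Q)(3-m)\oplus\bigoplus_CH^1(Z_C,\Q)^-(2-m),
$$
where $C$ runs over the irreducible curves in $\Delta_2$. The map $\Gamma_{0,\#}$ is an isomorphism if and only if $\Delta_2$ is finite.
\item[b)] Suppose that the web is regular, so that the singularities of $Z_0$ are nodes, and let $\tilde Z_0$ be their blowup. Then the torsion subgroup of $H^3(\tilde Z_0,\Z)$ has order two, and
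$$
H^3(\tilde Z_0,\Z)/{\rm torsion}\cong H^{2m-3}(X,\Z)(m-3)
$$
as Hodge structures, compatibly with the intersection forms up to sign. In particular the middle intermediate Jacobians of $X$ and $\tilde Z_0$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is the case $r=3$ of parts a) and b) of the main theorem. For the second, let $\hat Z_0\to Z_0$ be a small analytic resolution. The direct image of $\Z[3]$ is self-dual and satisfies the strict support condition, so $IH^3(Z_0,\Z)=H^3(\hat Z_0,\Z)$. The threefold $\tilde Z_0$ is the blowup of $\hat Z_0$ along disjoint smooth rational curves, which does not change $H^3(-,\Z)$. Now apply part c).
\end{proof}

With rational coefficients, the isomorphism in b) is due to Nagel \cite{Nagel}; see also \cite{Addington}. The torsion class is the analogue of the one found by Artin and Mumford \cite{AM} on quartic double solids.

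\end{document}
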